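\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Navier--Stokes flow driven by a surfactant\\[4pt] without surface diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous incompressible fluid whose flat surface carries an insoluble surfactant. The surfactant drives the fluid through the Marangoni stress, with a linear equation of state, and it does not diffuse. For planar flows we prove global existence and uniqueness of strong solutions for data of any size, even if part of the surface is clean. Smooth data with positive concentration give global smooth solutions. In three dimensions we construct global weak solutions for all data of finite energy.
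\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $N\in\{2,3\}$, $\T=\R/2\pi\mathbb Z$ and $\Omega=\T^{N-1}\times(0,\infty)$. We write $x$ for the horizontal variable, $z$ for the depth, and $\Sigma\simeq\T^{N-1}$ for the surface $z=0$. This paper is about the system
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=0,\quad \dv v=0&\text{in }\Omega\times(0,\infty),\\[4pt]
v_N=0,\quad \partial_z v'=\nabla_x\rho&\text{on }\Sigma\times(0,\infty),\\[4pt]
\partial_t\rho+\dv_x(\rho u)=0&\text{on }\Sigma\times(0,\infty),\\[4pt]
v(0)=v_0,\quad \rho(0)=\rho_0 .&
\end{array}\right.
\end{equation}
Here $v=(v',v_N)$ is the fluid velocity, $u=v'|_\Sigma$ is the surface velocity, and $\rho\ge0$ is the concentration of an insoluble surfactant. The surface tension decreases linearly with $\rho$, and the second line balances its gradient against the viscous stress. The viscosity and the Marangoni coefficient have been scaled out, so large Reynolds and Marangoni numbers correspond to large data.

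We use the operator $\Lambda=(-\Delta_x)^{1/2}$, with symbol $|k|$, and we set $\Lambda^{-1}1=0$. When $N=2$ we also use the Hilbert transform $H$, with symbol $-i\operatorname{sgn}k$, so that $\Lambda=H\partial_x$.

Our purpose is to show that the classical large-data theory of the Navier--Stokes equations holds for \eqref{P}: global well-posedness in the plane, and global weak solutions in space.

Let us recall what is known. Surfactants diffuse slowly, and it is common to neglect surface diffusion when modelling their spreading on a deep layer; see Jensen \cite{Je} for the inertial regime and Thess \cite{Th} for the viscous one. If the inertia of the fluid is also neglected, then $u=-\frac12\nabla_x\Lambda^{-1}\rho$, see \cite{TSJ,Th,Cr}. The system then becomes a porous medium equation with nonlocal pressure,
\begin{equation}\label{CV}
\partial_t\rho=\tfrac12\dv_x(\rho\nabla_x\Lambda^{-1}\rho).
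\end{equation}
Weak solutions of \eqref{CV} in every dimension were constructed by Caffarelli and V\'azquez \cite{CV}. In one dimension the equation reduces to the complex Burgers equation \cite{Th,CCCF,Cr}. Castro and C\'ordoba \cite{CaCo} proved on the line that positive data give global smooth solutions, whereas a zero of the datum can lead to a singularity. Well-posedness beyond such singularities was obtained in \cite{BKM,CFP}.

The rigorous results for models with inertia are of a different kind. They include local well-posedness \cite{BPS}, global solutions near equilibrium \cite{KT,TW}, and weak solutions of a diffuse interface model \cite{AGW}. These works allow the interface to deform, but they all use diffusion of the surfactant. So does the existence theorem of \cite{EHLW} for a thin film approximation. We know of no global result for \eqref{P} with large data.

The difficulty is that inertia destroys the maximum principle of \eqref{CV}, while the energy controls only $\int\rho\log\rho$. For $N=3$ this does not even give a meaning to the flux $\rho u$. For $N=2$ the problem is critical: the scaling $(v,\rho)\mapsto\lambda(v,\rho)(\lambda\,\cdot,\lambda^2t)$ preserves the equations, the kinetic energy and the mass of surfactant.

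\medskip
\noindent{\bf\large Definitions and main results}
\medskip

We extend vector fields from $\Omega$ to $\T^{N-1}\times\R$, taking $v'$ even and $v_N$ odd in $z$. For $s\in\R$, let $\cH^s$ be the space of divergence-free fields in $H^s(\T^{N-1}\times\R)$ with this symmetry. Thus $\cH^1$ consists of the divergence-free fields in $H^1(\Omega)$ that are tangent to $\Sigma$. A \emph{test field} is an element of $\cH^1$ with finitely many Fourier modes in $x$. The energy is
\[
\cE(v,\rho)=\frac12\int_\Omega|v|^2+\int_\Sigma(\rho\log\rho-\rho+1),\qquad \cE_0=\cE(v_0,\rho_0).
\]
For $0\le\ve\le1$, we call $(P_\ve)$ the problem \eqref{P} with its third line replaced by $\partial_t\rho+\dv_x(\rho u)=\ve\Delta_x\rho$.

\begin{definition}
A weak solution of $(P_\ve)$ is a weakly continuous map $t\mapsto(v,\rho)\in\cH^0\times L^1(\Sigma)$, starting at $(v_0,\rho_0)$, with the following properties.

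\noindent{\rm(i)} $\rho\geq0$, and $v\in L^2(0,T;\cH^1)$, $\rho\in L^2(\Sigma\times(0,T))$ for all $T$.

\noindent{\rm(ii)} For every test field $\varphi$ and every trigonometric polynomial $f$,
\begin{align}
\frac d{dt}\int_\Omega v\cdot\varphi+\int_\Omega(\nabla v-v\otimes v):\nabla\varphi&=\int_\Sigma\rho\,\dv_x\varphi',\label{weakv}\\
\frac d{dt}\int_\Sigma\rho f&=\int_\Sigma\rho\,(u\cdot\nabla_xf+\ve\Delta_xf).\label{weakr}
\end{align}
\noindent{\rm(iii)} For all $t>0$,
\begin{equation}\label{energy}
\cE(v(t),\rho(t))+\int_0^t\!\int_\Omega|\nabla v|^2\le\cE_0 .
\end{equation}
When $N=2$, a weak solution is called strong if, for all $T$,
\begin{equation}\label{strong}
v\in L^\infty(0,T;\cH^1),\qquad \rho\in L^\infty(0,T;H^{1/2})\cap L^2(0,T;H^{3/5}).
\end{equation}
\end{definition}

The first theorem requires no smallness, and $\rho_0$ may vanish on any set.

\begin{theorem}\label{th1}
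Let $N=2$, $v_0\in\cH^1$ and $0\le\rho_0\in H^{1/2}(\T)$. Then \eqref{P} has exactly one global strong solution. For each $T$ there is a constant $C$, depending only on $T$ and on the norms of the data, such that the following hold.

\noindent{\bf(I)} Regularity:
\[
\sup_{t\le T}\big(\|v\|_{H^1(\Omega)}+\|\rho\|_{H^{1/2}}\big)+\int_0^T\Big(\|\partial_x\rho^{3/2}\|_{L^2}^2+\|\rho\|_{C^{1/3}}^3\Big)dt\le C .
\]
\noindent{\bf(II)} Pointwise bounds: $C^{-1}\operatorname{ess\,inf}\rho_0\le\rho\le C\operatorname{ess\,sup}\rho_0$ a.e.\ for $t\le T$.

\noindent{\bf(III)} Vanishing diffusion: for small $\ve>0$, Problem $(P_\ve)$ has a global strong solution $(v^\ve,\rho^\ve)$ with the same data, and
\[
\sup_{t\le T}\|v^\ve-v\|_{L^2(\Omega)}\le C\ve^{1/2},\qquad \sup_{t\le T}\|\rho^\ve-\rho\|_{L^2(\T)}\le C\ve^{1/4}.
\]
\end{theorem}

The proof occupies Sections \ref{sec.ex} and \ref{sec.un}. The H\"older exponent $1/3$ in (I) is the one found by Biane \cite{Bi} for \eqref{CV} on the line. If the surface has no clean point, then no singularity ever forms.

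\begin{theorem}\label{th2}
Let $N=2$, let $\rho_0\in C^\infty(\T)$ be strictly positive, and let $\partial_x^kv_0\in\cH^1$ for all $k\geq0$. Then the solution of Theorem \ref{th1} satisfies $\rho\in L^\infty(0,T;H^k)$ for all $k$ and $T$. Moreover, $v\in C^\infty(\overline\Omega\times(0,\infty))$ and $\rho\in C^\infty(\T\times(0,\infty))$.
\end{theorem}

We prove this in Section \ref{sec.sm}. The last result, proved in Section \ref{sec.fe}, covers both dimensions.

\begin{theorem}\label{th3}
Let $N\in\{2,3\}$, $v_0\in\cH^0$, $\rho_0\ge0$ and $\cE_0<\infty$. Then \eqref{P} has a global weak solution. If $N=2$, it can be chosen to have the regularity \eqref{strong} on every interval $(\tau,T)$ with $\tau>0$.
\end{theorem}

In the planar proofs we subtract from $v$ the steady Stokes flow generated by $\rho$. The remainder turns out to be Lipschitz along the surface. It plays the part of the effective viscous flux in Hoff's theory of compressible fluids \cite{Ho}, and it lets us recover the dissipation hidden in \eqref{CV}.

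\medskip
\noindent{\sc Notation.} We write $|\cdot|_s$ for the norm of $H^s(\Sigma)$ and $\|\cdot\|_s$ for that of $H^s(\T^{N-1}\times\R)$. The latter is normalized so that $\|v\|_0=\|v\|_{L^2(\Omega)}$. Integrals without a domain are over $\Sigma$, and $L^pX$ means $L^p(0,T;X)$. The Leray projection $\mathbb P$ is a Fourier multiplier, bounded on every $H^s$. The mass $M=\int\rho$ is conserved, and $M\le C(1+\cE_0)$. No constant $C$ depends on $\ve$ unless we say so. Standard trace, product and heat estimates are listed in Section \ref{sec.app}.

\section{The Stokes lift and the operator $\Lambda$}

For a function $f$ on $\Sigma$, set
\begin{equation}\label{S}
\cS f=-\tfrac12\Big((1-z\Lambda)e^{-z\Lambda}\nabla_x\Lambda^{-1}f,\ z\Lambda e^{-z\Lambda}f\Big),\qquad z>0 .
\end{equation}

\begin{lemma}\label{lemS}
The field $\cS f$ is divergence free and tangent to $\Sigma$, and $\dv_x(\cS f)'=\frac12\Lambda f$ on $\Sigma$. For every test field $\varphi$,
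\begin{equation}\label{Sweak}
\int_\Omega\nabla\cS f:\nabla\varphi=\int f\,\dv_x\varphi' .
\end{equation}
Moreover,
\begin{equation}\label{Sb}
\|\cS f\|_s\le C|f|_{s-1/2}\quad(s<\tfrac32),\qquad \|\cS f\|_{H^s(\Omega)}\le C|f|_{s-1/2}\quad(0\le s\le 2),
\end{equation}
and $\|\cS f\|_{L^\infty}\le C\|f\|_{C^{1/8}}$.
\end{lemma}

\begin{proof}
The first assertions follow by differentiating \eqref{S}. In the same way we find $\Delta\cS f=-\nabla(\Lambda e^{-z\Lambda}f)$ in $\Omega$ and $\partial_z(\cS f)'=\nabla_xf$ on $\Sigma$, which give \eqref{Sweak}.

The Fourier transform of the reflected field at $(k,\zeta)$ has modulus $2|k||\zeta|(|k|^2+\zeta^2)^{-3/2}|\hat f_k|$. For $k\neq 0$ and $s<3/2$,
\[
\int_\R|k|^2\zeta^2(|k|^2+\zeta^2)^{s-3}d\zeta=C_s|k|^{2s-1},
\]
and this is the first bound in \eqref{Sb}. The second is read off \eqref{S} for $s=0,1,2$, and follows by interpolation in between. Finally, $\nabla_x\Lambda^{-1}$ is bounded on $C^{1/8}$, while $e^{-z\Lambda}$ and $z\Lambda e^{-z\Lambda}$ are bounded on $L^\infty$ uniformly in $z$.
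\end{proof}

For the rest of this section $N=2$. Given a solution of $(P_\ve)$, put
\[
w=v-\cS\rho,\qquad b=w'|_\Sigma,\qquad j=\rho u-\ve\rho_x .
\]
By Lemma \ref{lemS}, the equations \eqref{weakv}--\eqref{weakr} are equivalent to
\begin{align}
&\partial_t\rho+\partial_xj=0,\qquad u=\tfrac12H\rho+b,\label{eqr}\\
&\partial_tw-\Delta w=\cS\partial_xj-\mathbb P\dv(v\otimes v)\qquad\text{on }\T\times\R .\label{eqw}
\end{align}

The next lemma contains the C\'ordoba--C\'ordoba inequality \cite{CoCo} and a consequence of the Stroock--Varopoulos inequality. We shall apply the latter to the compression term of \eqref{eqr}, as is done for equations with nonlocal pressure in \cite{BIK,NV}.

\begin{lemma}\label{lemL}
Let $f,\rho\in H^1(\T)$, with $\rho\ge0$ and $M=\int\rho$.

\noindent{\bf1.} $2f\Lambda f-\Lambda(f^2)\ge0$ almost everywhere.

\noindent{\bf2.} $\int\psi(\rho)\Lambda\rho\ge0$ if $\psi$ is nondecreasing and locally Lipschitz on $[0,\infty)$.

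\noindent{\bf3.} $\int\rho^4\le CM\int\rho^2\Lambda\rho+CM^4$.
\end{lemma}

\begin{proof}
We have $\Lambda f(x)=\mathrm{p.v.}\int K(x-y)(f(x)-f(y))\,dy$, where $K(x)=(4\pi\sin^2(x/2))^{-1}$ is positive and even. This gives 1 and 2.

Since $(r^2-s^2)(r-s)\ge\frac89(r^{3/2}-s^{3/2})^2$ for $r,s\ge0$, it also gives
\[
\int\rho^2\Lambda\rho\ge\tfrac89|\Lambda^{1/2}\rho^{3/2}|_0^2 .
\]
Let $I_p=\int\rho^p$. Applying \eqref{lady} to $\rho^{3/2}$ we get $I_6\le CI_3\,(I_3+\int\rho^2\Lambda\rho)$. H\"older's inequality gives $I_3I_4\le MI_6$, and hence $I_4\le CM(I_3+\int\rho^2\Lambda\rho)$. Part 3 follows from $I_3\le M^{1/3}I_4^{2/3}$ and Young's inequality.
\end{proof}

We also need three cancellations. All of them come from the fact that functions with nonnegative frequencies form an algebra. The first is known from the study of \eqref{CV}; compare \cite{CaCo,BG}.

\begin{lemma}\label{lemH}
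For real $\rho,b\in H^{3/2}(\T)$ and $f,g\in H^{3/5}(\T)$,
\begin{align}
\int\partial_x(\rho H\rho)\,\Lambda\rho&=\frac12\int\rho\big(\rho_x^2+(\Lambda\rho)^2\big),\label{H1}\\
\Big|\int b\,\rho_x\Lambda\rho\Big|&\le C|b|_{3/2}\,|\rho|_{1/2}^2,\label{H2}\\
|fHg+gHf|_{-1}&\le C|f|_{3/5}\,|g|_{-1}.\label{H3}
\end{align}
\end{lemma}

\begin{proof}
The function $G=\rho_x+i\Lambda\rho=2i\sum_{k\ge1}k\hat\rho_ke^{ikx}$ has only positive frequencies, and so does $G^2$. Therefore $2H(\rho_x\Lambda\rho)=(\Lambda\rho)^2-\rho_x^2$. The left side of \eqref{H1} equals $\int\rho(\Lambda\rho)^2-\int\rho H(\rho_x\Lambda\rho)$, and \eqref{H1} follows.

Next, $2\rho_x\Lambda\rho=\operatorname{Im}G^2$. By the Cauchy--Schwarz inequality, the left side of \eqref{H2} is at most
\[
C\sum_{k,l\ge1}kl\,|\hat\rho_k||\hat\rho_l||\hat b_{k+l}|\le C|\rho|_{1/2}^2\Big(\sum_{k,l\ge1}kl\,|\hat b_{k+l}|^2\Big)^{1/2}\le C|\rho|^2_{1/2}|b|_{3/2}.
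\]

Finally, $fHg+gHf=\operatorname{Im}(F_1F_2)$, where $F_1=f+iHf$ and $F_2=g+iHg$ have nonnegative frequencies. For $k\ge0$ we have $|e^{ikx}F_2|_{-1}\le|F_2|_{-1}$. The Fourier coefficients of $F_1$ have absolute sum at most $C|f|_{3/5}$, and this gives \eqref{H3}.
\end{proof}

\section{The problem with surface diffusion}

All passages to the limit in this paper rest on the following lemma.

\begin{lemma}\label{lemC}
Let $\ve_n\to\ve$, and let $(v_n,\rho_n)$ be weak solutions of $(P_{\ve_n})$, except that \eqref{weakv} need only hold for test fields with modes $|k|\le n$. Assume that their data converge to $(v_0,\rho_0)$ in $\cH^0\times L^1$, and that the upper limit of their initial energies is at most $\cE_0$. If $\rho_n$ is bounded in $L^2L^2$ for every $T$, then a subsequence converges, weakly at every time, to a weak solution of $(P_\ve)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $v_n$ is bounded in $L^\infty\cH^0\cap L^2\cH^1$, and the functions $\rho_n(t)$ are uniformly integrable. Hence $v_n\otimes v_n$ is bounded in $L^{4/3}L^2$ and, by \eqref{trace}, $u_n$ is bounded in $L^4L^2$. The time derivatives in \eqref{weakv}--\eqref{weakr} are thus bounded in $L^{4/3}(0,T)$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $\cH^0\times L^1$ at every time, and the limit $(v,\rho)$ is weakly continuous.

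Together with the bound in $L^2\cH^1$ and Rellich's theorem, this gives $v_n\to v$ in $L^2(0,T;L^2(\{0<z<R\}))$ for all $R$. By \eqref{trace}, $u_n\to u$ in $L^2L^2$. Since $\rho_n\rightharpoonup\rho$ in $L^2L^2$, both nonlinear terms pass to the limit. Inequality \eqref{energy} follows by convexity.
\end{proof}

Any data of finite energy have approximations of the kind required here, with $\rho_n(0)$ smooth and positive and $v_n(0)\in\cH^1$ having modes $|k|\le n$. To get them, mollify $v_0$ and truncate its Fourier series; mollify $\rho_0$, add $1/n$, and use Jensen's inequality.

\begin{proposition}\label{propW}
Let $N\in\{2,3\}$, $0<\ve\le1$ and $\cE_0<\infty$. Then $(P_\ve)$ has a global weak solution.
\end{proposition}

\begin{proof}
Take the data just described, and restrict $v$ and $\varphi$ in \eqref{weakv} to the modes $|k|\le n$. For such fields $\|v\|_{L^\infty}^2\le C_n\|v\|_0\|v\|_1$. Consider pairs $(v,\rho)$ with both components in $C([0,T];L^2)\cap L^2H^1$. The terms $v\otimes v$ and $\rho u$ are bilinear maps from this space into $L^2L^2$, of norm $O(T^{1/4})$. The right side of \eqref{weakv} is a linear map into $L^2\cH^{-1}$, of norm $O(T^{1/2})$. The contraction principle therefore gives a local solution.

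The drift $u$ is a trigonometric polynomial with coefficients in $L^4(0,T)$, so $\rho$ is positive and smooth in $x$. We take $\varphi=v$, multiply the equation for $\rho$ by $\log\rho$, and add. The terms $\int\rho\dv_xu$ cancel, and
\[
\frac d{dt}\cE+\int_\Omega|\nabla v|^2+4\ve\int|\nabla_x\sqrt\rho|^2=0 .
\]
This bounds $v$. Gronwall's lemma then bounds $|\rho|_0$, so the solution is global.

By Ladyzhenskaya's inequality, $|\rho|_0^2\le CM(M+|\nabla_x\sqrt\rho|_0^2)$. For fixed $\ve$, therefore, $\rho$ is bounded in $L^2L^2$ uniformly in $n$. Lemma \ref{lemC} concludes the proof.
\end{proof}

\begin{proposition}\label{propL}
Let $N=2$ and $0<\ve\le1$, and take data as in Theorem \ref{th1}. Then \eqref{eqr}--\eqref{eqw} has a solution on a maximal interval $[0,T^*)$ such that, for $T<T^*$,
\begin{equation}\label{X}
\rho\in C([0,T];H^{1/2})\cap L^2H^{3/2},\qquad w\in C([0,T];\cH^1)\cap L^2\cH^2 .
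\end{equation}
It satisfies $\rho\ge0$ and \eqref{energy}. If $T^*<\infty$, then $|\rho|_{1/2}+\|w\|_1$ is unbounded. For data as in Theorem \ref{th2}, all $x$-derivatives of $(\rho,w)$ satisfy \eqref{X}.
\end{proposition}

\begin{proof}
Let $X_T$ be the space \eqref{X}, with $T\le1$. Regard $\rho u\in L^2H^{1/2}$ and $v\cdot\nabla v\in L^2L^2$ as given. Then \eqref{eqr} is a heat equation, which determines $\rho$ and $j\in L^2H^{1/2}$. After that, \eqref{eqw} determines $w$. This linear solution map is bounded into $X_T$, with a norm depending on $\ve$.

By \eqref{Sb}, \eqref{prod} and interpolation,
\begin{align*}
\|\rho u\|_{L^2H^{1/2}}+\|v\cdot\nabla v\|_{L^2L^2}
&\le C\big(\|\rho\|_{L^2H^{3/5}}+\|w\|_{L^2\cH^{11/10}}\big)\|v\|_{L^\infty\cH^1}\\
&\le CT^{9/20}\|(\rho,w)\|_{X_T}^2,
\end{align*}
and the corresponding bilinear bounds hold too. The contraction principle gives local existence and the continuation criterion.

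The fixed point depends smoothly on the data, because the map is quadratic. Since the equations commute with translations in $x$, this proves the last assertion.

Testing with the negative part of $\rho$ gives $\frac d{dt}|\rho_-|_0^2\le\ve^{-1}\|u\|^2_{L^\infty}|\rho_-|_0^2$, so $\rho\ge0$. To obtain \eqref{energy}, test with $v$ and with $\log(\rho+\delta)$, and let $\delta\to0$.
\end{proof}

\section{Existence of strong solutions}\label{sec.ex}

In Sections \ref{sec.ex}--\ref{sec.sm} we take $N=2$. Unless we say otherwise, $(v,\rho)$ is the solution of Proposition \ref{propL}. We assume $\ve\le\ve_0$, where $\ve_0>0$ depends only on an upper bound for $\cE_0$ and is chosen in the next two proofs. In Lemmas \ref{lem1} and \ref{lem2} we take $T<T^*$; their constants stay bounded when $T$ does.

The first estimate goes half a derivative beyond the critical scaling.

\begin{lemma}\label{lem1}
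With $C$ depending only on $T$, $\cE_0$, $|\rho_0|_0$ and $\|v_0\|_{1/2}$,
\[
\sup_{t\le T}\big(|\rho|_0^2+\|v\|^2_{1/2}\big)+\int_0^T\big(\|w\|_{3/2}^2+|\rho|^2_{1/2}\big)dt\le C .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eqr} by $2\rho$ gives
\[
\frac d{dt}|\rho|_0^2+2\ve|\rho_x|_0^2=-\int\rho^2u_x=-\frac12\int\rho^2\Lambda\rho-\int\rho^2b_x .
\]
We use part 3 of Lemma \ref{lemL} and the trace bound $|b_x|_0\le C\|w\|_{3/2}$. With $c>0$ and $C_1$ depending only on $\cE_0$, we obtain
\begin{equation}\label{a1}
\frac d{dt}|\rho|_0^2+2\ve|\rho_x|_0^2+c\|\rho\|_{L^4}^4\le C_1+C_1\|w\|_{3/2}^2 .
\end{equation}

Next we estimate the right side of \eqref{eqw} in $\cH^{-1/2}$. By \eqref{Sb},
\[
\|\cS\partial_xj\|_{-1/2}\le C|j|_0\le C\|\rho\|_{L^4}\|u\|_{L^4}+C\ve|\rho_x|_0 .
\]
By the Sobolev and trace inequalities,
\[
\|v\cdot\nabla v\|_{-1/2}\le C\|v\cdot\nabla v\|_{L^{4/3}}\le C\|v\|_{1/2}\|v\|_1,\qquad
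\|u\|_{L^4}^2\le C\|v\|_{3/4}^2\le C\|v\|_{1/2}\|v\|_1 .
\]
Thus \eqref{heat} gives, for every $\eta>0$,
\begin{equation}\label{a2}
\frac d{dt}\|w\|_{1/2}^2+\|w\|_{3/2}^2\le2\|w\|^2_{1/2}+\eta\|\rho\|_{L^4}^4+C_\eta\|v\|_1^2\|v\|_{1/2}^2+C\ve^2|\rho_x|_0^2 .
\end{equation}

Let $Y_1=1+|\rho|_0^2+(C_1+1)\|w\|^2_{1/2}$, so that $\|v\|_{1/2}^2\le CY_1$. Add $C_1+1$ times \eqref{a2} to \eqref{a1}. For $\eta$ and $\ve_0$ small we get
\[
Y_1'+\|w\|_{3/2}^2\le C(1+\|v\|_1^2)Y_1 .
\]
The coefficient is integrable by \eqref{energy}, so Gronwall's lemma applies. Finally, $H\rho=2(u-b)$ gives $|\rho|_{1/2}\le C(M+\|v\|_1+\|w\|_1)$, which is now bounded in $L^2(0,T)$.
\end{proof}

\begin{lemma}\label{lem2}
Let $D=\int\rho(\rho_x^2+(\Lambda\rho)^2)$. With $C$ depending only on $T$, $|\rho_0|_{1/2}$ and $\|v_0\|_1$,
\[
\sup_{t\le T}\big(|\rho|^2_{1/2}+\|v\|_1^2\big)+\int_0^T\big(D+\|w\|_2^2+|\rho|_{3/5}^3+\|\rho\|_{C^{1/3}}^3\big)dt\le C .
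\]
In particular, $T^*=\infty$.
\end{lemma}

\begin{proof}
{\bf1. Bounds in terms of $D$.} We have $|\partial_x\rho^{3/2}|_0^2\le\frac94D$. For $r,s\geq0$ we also have $|r-s|^3\le|r^{3/2}-s^{3/2}|^2$. Writing $\delta_h\rho=\rho(\cdot+h)-\rho$, we deduce
\[
\|\delta_h\rho\|_{L^\infty}^3\le C|h|D,\qquad \|\delta_h\rho\|_{L^3}^3\le C|h|^2D .
\]
Since $3/5<2/3$, it follows that
\begin{equation}\label{b1}
\|\rho\|_{C^{1/3}}^3+|\rho|_{3/5}^3\le C(1+D).
\end{equation}
By Lemma \ref{lem1},
\[
\|\rho\|_{L^\infty}^{5/2}\le C+\tfrac52\int\rho^{3/2}|\rho_x|\le C+\tfrac52|\rho|_0D^{1/2}\le C(1+D)^{1/2}.
\]
Interpolation gives $\|\rho\|_{C^{1/8}}\le C\|\rho\|_{L^\infty}^{5/8}\|\rho\|_{C^{1/3}}^{3/8}\le C(1+D)^{1/4}$. By Lemma \ref{lemS},
\begin{equation}\label{b2}
\|\rho\|_{L^\infty}^2+\|v\|^2_{L^\infty}\le C(1+D)^{1/2}+C\|w\|_{3/2}^2 .
\end{equation}

{\bf2. The surface equation.} Let $Y=1+|\Lambda^{1/2}\rho|_0^2+\|w\|_1^2$, so that $|\rho|_{1/2}^2+\|v\|_1^2\le CY$. Multiply \eqref{eqr} by $2\Lambda\rho$ and use \eqref{H1}:
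\begin{equation}\label{b3}
\frac d{dt}|\Lambda^{1/2}\rho|_0^2+2\ve|\Lambda^{3/2}\rho|_0^2+\frac D2=-2\int b\rho_x\Lambda\rho-2\int\rho\,b_x\Lambda\rho .
\end{equation}
By \eqref{lady} and Lemma \ref{lem1},
\[
\int\rho b_x^2\le|\rho|_0\|b_x\|_{L^4}^2\le C\|w\|_{3/2}\|w\|_2 .
\]
Using also \eqref{H2}, we bound the right side of \eqref{b3} by
\[
C\|w\|_2Y+C\big(D\,\|w\|_{3/2}\|w\|_2\big)^{1/2}\le\frac D8+\frac12\|w\|_2^2+CY^2+C\|w\|^2_{3/2}.
\]

{\bf3. The fluid equation.} By \eqref{moser} and \eqref{b2},
\[
|\rho u|^2_{1/2}+\|v\cdot\nabla v\|_0^2\le C\big((1+D)^{1/2}+\|w\|_{3/2}^2\big)Y .
\]
Now \eqref{heat}, \eqref{Sb} and Young's inequality give
\[
\frac d{dt}\|w\|_1^2+\|w\|_2^2\le\frac D8+C\big(Y+\|w\|_{3/2}^2\big)Y+C_2\ve^2|\Lambda^{3/2}\rho|_0^2,
\]
where $C_2$ is an absolute constant. We require $C_2\ve_0\le2$ and add this to \eqref{b3}:
\[
Y'+\frac D4+\frac12\|w\|_2^2\le C\big(Y+\|w\|_{3/2}^2\big)Y .
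\]
The factor in parentheses is bounded in $L^1(0,T)$ by Lemma \ref{lem1}. Gronwall's lemma and \eqref{b1} finish the proof.
\end{proof}

\begin{lemma}\label{lem3}
We have $\int_0^T\|b_x\|_{L^\infty}dt\le C$, with $C$ as in Lemma \ref{lem2}. Furthermore, every strong solution of \eqref{P} satisfies $w\in L^2\cH^2$, $\partial_tw\in L^2\cH^0$ and $b_x\in L^1L^\infty$.
\end{lemma}

\begin{proof}
Consider first a strong solution of \eqref{P}. By \eqref{prod}, $j\in L^2H^{1/2}$. Also $v\cdot\nabla v\in L^\infty H^{-1/2}$. Hence $w\in L^2\cH^{3/2}$ by \eqref{heat}, and
\[
v=\cS\rho+w\in L^2\cH^{11/10}\subset L^2L^\infty .
\]
It follows that $v\cdot\nabla v\in L^2L^2$. A second use of \eqref{heat} gives the stated regularity of $w$.

In both cases of the lemma, $\rho$ is thus bounded in $L^2H^{3/5}$ and $v$ in $L^2\cH^{11/10}$. The spaces $H^{3/5}(\T)$ and $H^{11/10}(\T\times\R)$ are algebras. So $\rho u$ is bounded in $L^1H^{3/5}$ and $v\otimes v$ in $L^1H^{11/10}$. If $\ve>0$, Duhamel's formula for $\rho$ gives
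\[
|\ve\rho_x(t)|_{11/20}\le C\ve(\ve t)^{-21/40}|\rho_0|_{1/2}+C\int_0^t\ve\big(\ve(t-\tau)\big)^{-39/40}|\rho u(\tau)|_{3/5}\,d\tau ,
\]
which is bounded in $L^1(0,T)$ uniformly in $\ve\le1$.

The right side of \eqref{eqw} is therefore bounded in $L^1\cH^{1/20}$. By \eqref{semi}, $w$ is bounded in $L^1\cH^s$ for any $s\in(2,2+\frac1{20})$. For such $s$ we have $\|b_x\|_{L^\infty}\le C\|w\|_s$.
\end{proof}

\begin{lemma}\label{lem4}
Let $B(t)=\int_0^t\|b_x\|_{L^\infty}d\tau$. Then $e^{-B}\operatorname{ess\,inf}\rho_0\le\rho\le e^{B}\operatorname{ess\,sup}\rho_0$.
\end{lemma}

\begin{proof}
For $\ell\ge0$ and $f=(\rho-\ell)_\pm\geq0$, integration by parts gives
\[
\int f\,\partial_x(\rho u)=\frac12\int(\rho^2-\ell^2)_\pm\big(\tfrac12\Lambda\rho+b_x\big).
\]
By part 2 of Lemma \ref{lemL}, $\pm\int(\rho^2-\ell^2)_\pm\Lambda\rho\ge0$. Also $\frac12(\rho^2-\ell^2)_\pm\le\ell f+\frac12f^2$. If $\ell$ depends on time, we get
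\[
\frac12\frac d{dt}\int f^2\le(\mp\ell'+B'\ell)\int f+\frac{B'}2\int f^2 .
\]
The first term vanishes for $\ell=\ell_0e^{\pm B}$. With this choice, $f$ stays zero if it is zero initially.
\end{proof}

\begin{lemma}\label{lem5}
Problem \eqref{P} has a global strong solution satisfying {\rm(I)} and {\rm(II)}. It is a limit of the solutions of Proposition \ref{propL} along a sequence $\ve\to0$.
\end{lemma}

\begin{proof}
Lemmas \ref{lemC} and \ref{lem2} give a weak solution as a limit. The bound in $H^{1/2}$ makes the convergence of $\rho(t)$ strong in every $L^p$, $p<\infty$. The bounds of Lemmas \ref{lem2}--\ref{lem4} then pass to the limit by lower semicontinuity.
\end{proof}

\section{Uniqueness and the limit of vanishing diffusion}\label{sec.un}

Near a clean point the surface velocity need not be Lipschitz, so we compare solutions in negative norms. For $\rho$ we work with a primitive, as was done for \eqref{CV} in \cite{BKM}. Let $J=(1-\partial_x^2)^{-1/4}$.

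\begin{proposition}\label{propU}
Let $(v,\rho)$ be a strong solution of \eqref{P}. Let $(v^\ve,\rho^\ve)$ have the same data, and be either the solution of Proposition \ref{propL} with $0<\ve\le\ve_0$, or a strong solution of \eqref{P}, in which case we put $\ve=0$. Then
\[
\sup_{t\le T}\big(|\rho^\ve-\rho|_{-1}+\|J(v^\ve-v)\|_0\big)\le C\ve^{3/4}.
\]
\end{proposition}

\begin{proof}
A tilde denotes the difference of the two solutions and a star their average. For example, $\tilde\rho=\rho^\ve-\rho$ and $\rho_*=\frac12(\rho^\ve+\rho)$. Then
\[
\tilde j=u_*\tilde\rho+\rho_*\tilde u-\ve\rho_x^\ve .
\]
Let $m=-\int_0^t\tilde j\,d\tau$. We have $m_x=\tilde\rho$ and $\tilde u=\frac12\Lambda m+\tilde b$. The mean of $m$ is bounded, so $|m|_{3/2}\le C$. Put
\[
y=\|J\tilde w\|_0,\qquad q=\|J\tilde w\|_1,\qquad A=1+|\rho_*|_{3/5}+\|w_*\|_2 .
\]
By Lemmas \ref{lem2} and \ref{lem3}, $A^2+\|\partial_xb_*\|_{L^\infty}$ is bounded in $L^1(0,T)$. Applying \eqref{trace} to $J\tilde w$ gives
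\begin{equation}\label{c1}
|\tilde b|_0\le Cq,\qquad|\tilde b|_{-1/2}^2\le Cyq .
\end{equation}

{\bf1. The surface equation.} Since $\partial_tm=-\tilde j$ and $\partial_xu_*=\frac12\Lambda\rho_*+\partial_xb_*$,
\[
\frac d{dt}|m|_0^2=\frac12\int\rho_*\big(\Lambda(m^2)-2m\Lambda m\big)+\int m^2\partial_xb_*-2\int\rho_*m\tilde b+2\ve\int m\rho_x^\ve .
\]
The first term is nonpositive by part 1 of Lemma \ref{lemL}. The last is at most
\[
C\ve|m|_{1/2}|\rho^\ve|_{1/2}\le C\ve|m|_0^{2/3}\le|m|_0^2+C\ve^{3/2}.
\]
With \eqref{c1} we obtain
\begin{equation}\label{c2}
\frac d{dt}|m|_0^2\le\big(CA^2+\|\partial_xb_*\|_{L^\infty}\big)|m|_0^2+\tfrac12q^2+C\ve^{3/2}.
\end{equation}

{\bf2. The flux.} Write
\[
\tilde j=\tfrac12\big(\rho_*H\tilde\rho+\tilde\rho H\rho_*\big)+b_*m_x+\rho_*\tilde b-\ve\rho^\ve_x .
\]
By \eqref{H3} and \eqref{prod}, the first two terms have $H^{-1}$ norm at most $CA|m|_0$. For the third, \eqref{prod} gives $|\rho_*f|_{1/2}\le C|\rho_*|_{1/2}|f|_1\le C|f|_1$. By duality, $|\rho_*\tilde b|_{-1}\le C|\tilde b|_{-1/2}$. Consequently
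\[
\|J\cS\partial_x\tilde j\|_{-1}^2\le C|\tilde j|^2_{-1}\le CA^2|m|_0^2+Cyq+C\ve^2 .
\]

{\bf3. The fluid equation.} The difference of the tensors $v\otimes v$ is $v_*\otimes\tilde v+\tilde v\otimes v_*$. By \eqref{trace} and \eqref{Sb},
\[
\sup_z|v_*(\cdot,z)|_{3/5}\le CA,\qquad \|J\tilde v\|_0\le y+C|m|_0 .
\]
We apply \eqref{prod} with $s=-1/2$ at each depth, and get $\|J(v_*\otimes\tilde v)\|_0\le CA(y+|m|_0)$. Now \eqref{heat}, applied to $J\tilde w$ with $s=0$, yields
\[
\frac d{dt}y^2+\tfrac12q^2\le CA^2\big(y^2+|m|_0^2\big)+C\ve^2 .
\]
Adding \eqref{c2} and using Gronwall's lemma, we find $y^2+|m|_0^2\le C\ve^{3/2}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Existence, (I) and (II) are Lemma \ref{lem5}. Uniqueness is the case $\ve=0$ of Proposition \ref{propU}. Property (III) follows from the case $\ve>0$ and the interpolation inequalities
\[
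|\tilde\rho|_0\le|\tilde\rho|_{-1}^{1/3}|\tilde\rho|_{1/2}^{2/3},\qquad \|\tilde v\|_0\le\|J\tilde v\|_0^{2/3}\|\tilde v\|_1^{1/3}.\qedhere
\]
\end{proof}

\section{Smoothness for positive data}\label{sec.sm}

Take data as in Theorem \ref{th2}, and return to the solutions of Proposition \ref{propL}. Lemmas \ref{lem3} and \ref{lem4} give $0<\ell\le\rho\le C$ on $[0,T]$, uniformly in $\ve$. Since $D\ge\ell|\rho_x|_0^2$, both $\rho$ and $u$ are bounded in $L^2H^1$.

\begin{lemma}\label{lem6}
For every $k\ge0$, and uniformly in $\ve$, the function $\rho$ is bounded in $L^\infty H^k\cap L^2H^{k+1/2}$ and $\partial_x^kw$ is bounded in $L^\infty\cH^1\cap L^2\cH^2$.
\end{lemma}

\begin{proof}
The case $k=0$ is known. Let $k\ge1$ and assume the result up to $k-1$. Then $b$ is bounded in $L^2H^{k+1/2}$.

{\bf1. The bound for $\rho$.} Put $g=\partial_x^k\rho$. Leibniz' rule gives
\[
\frac12\frac d{dt}|g|_0^2\le-\frac12\int\rho g\Lambda g-\int\rho g\,\partial_x^{k+1}b+C\sum_{i=1}^k\int|g|\,|\partial_x^iu|\,|\partial_x^{k+1-i}\rho| .
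\]
Part 1 of Lemma \ref{lemL}, multiplied by $\rho-\ell$, shows that
\[
\int\rho g\Lambda g\ge\ell|\Lambda^{1/2}g|_0^2+\frac12\int g^2\Lambda\rho .
\]
By \eqref{lady}, the last integral and the term $i=1$ are at most $C(|\rho|_1+|u|_1)|g|_0|g|_{1/2}$ in absolute value.

For $i\ge2$, the factor $\partial_x^{k+1-i}\rho$ is bounded in $L^\infty L^2$. The corresponding term is at most
\[
C\|g\|_{L^4}\|\partial_x^iu\|_{L^4}\le C|g|_0|g|_{1/2}+C|b|^2_{k+1/2}.
\]

Finally, $|\rho g|_{1/2}\le C(1+|g|_{1/2})$. For $k=1$ this follows from $\rho g=\frac12\partial_x(\rho^2)$ and \eqref{moser}. For $k\ge2$ it follows from \eqref{prod}, because $\rho$ is bounded in $L^\infty H^1$. Since $g$ has mean zero, we arrive at
\[
\frac d{dt}|g|_0^2+c|g|^2_{1/2}\le C\big(1+|\rho|_1^2+|u|_1^2\big)|g|_0^2+C\big(1+|b|^2_{k+1/2}\big).
\]
Gronwall's lemma gives the bound for $\rho$.

{\bf2. The bound for $w$.} Let
\[
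Z^2=1+\sum_{i\le k}\|\partial_x^iw\|_1^2,\qquad\beta=1+|\rho|_{k+1/2}+\sum_{i<k}\|\partial_x^iw\|_2 .
\]
We know that $\beta$ is bounded in $L^2(0,T)$. By \eqref{Sb}, \eqref{agmon} and step 1,
\[
\|v\|_{L^\infty}\le C\min(Z,\beta),\qquad\|\partial_x^iv\|_{L^4}\le CZ\ \ (i\le k),\qquad\|\nabla\partial_x^iv\|_{L^4}\le C\beta\ \ (i<k).
\]
Also $\|\nabla\partial_x^kv\|_0\le C(Z+\beta)$ and $|u|_{k+1/2}\le C\beta$. Leibniz' rule and \eqref{moser} now give
\[
|\rho u|_{k+1/2}+\sum_{i\le k}\|\partial_x^i(v\cdot\nabla v)\|_0\le C\beta Z .
\]
For the diffusive part of $j$, take the $H^{k+1/2}$ inner product of \eqref{eqr} with $\ve\rho$. This gives
\[
\int_0^t|\ve\rho_x|^2_{k+1/2}\,d\tau\le\ve|\rho_0|^2_{k+1/2}+\int_0^t|\rho u|^2_{k+1/2}\,d\tau .
\]
Hence \eqref{heat} yields
\[
Z^2(t)+\int_0^t\|\partial_x^kw\|_2^2\,d\tau\le C+C\int_0^t\beta^2Z^2\,d\tau ,
\]
and Gronwall's lemma completes the induction.
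\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The bounds of Lemma \ref{lem6} pass to the limit $\ve\to0$. It remains to treat derivatives in $t$ and $z$. All spaces below are local in $t>0$, and each assertion is meant for all $x$-derivatives of the function concerned.

We show by induction on $n$ that
\begin{equation}\label{ind}
\partial_t^iw\in L^2\cH^2\cap H^1\cH^0\subset L^\infty\cH^1\qquad\text{for }i\le n .
\end{equation}
For $n=0$ this follows from the proof of Lemma \ref{lem6}. Assume \eqref{ind}. Repeated use of \eqref{eqr} shows that $\partial_t^i\rho$ is bounded for $i\le n+1$. By \eqref{agmon}, $\partial_t^iv$ is bounded for $i\le n$. Also $\partial_t^{n+1}v\in L^2\cH^0$. Now apply $\partial_t^{n+1}$ to
\[
\partial_tv-\Delta v=-\Delta\cS\rho-\mathbb P\dv(v\otimes v).
\]
The right side lies in $L^2\cH^{-1}$. After a cutoff in time, \eqref{heat} gives $\partial_t^{n+1}v\in L^2\cH^1$. By \eqref{trace} and \eqref{agmon}, $\partial_t^{n+1}$ of the right side of \eqref{eqw} then lies in $L^2\cH^0$. This gives \eqref{ind} for $n+1$.

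Thus all $(t,x)$-derivatives of $v$ belong to $L^2H^2(\Omega)$. The vorticity $\omega=\partial_zv_1-\partial_xv_2$ satisfies, in $\Omega$,
\[
\omega_{zz}=\omega_t-\omega_{xx}+\dv(v\omega),\qquad\partial_zv_1=\omega+\partial_xv_2,\qquad\partial_zv_2=-\partial_xv_1 .
\]
If all $(t,x)$-derivatives of $v$ belong to $L^2H^n(\Omega)$ for some $n\ge2$, these identities place them in $L^2H^{n+1}(\Omega)$. Sobolev's embedding concludes the proof.
\end{proof}

\section{Existence of solutions with finite energy}\label{sec.fe}

Here $N\in\{2,3\}$. To give a meaning to the flux $\rho u$ when $\ve\to0$, we extract a bound on $\rho$ from the stress condition. This is an analogue on the surface of the pressure estimate of Lions for compressible fluids \cite{Li}. In three dimensions the exponents below fit with no room to spare.

\begin{proposition}\label{propK}
Every weak solution of $(P_\ve)$, $0\le\ve\le1$, satisfies
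\[
\int_0^T\!\int\rho^2\,dx\,dt\le C(T,\cE_0).
\]
\end{proposition}

\begin{proof}
Let $\Psi=2\cS\Lambda^{-1}$. Then $\dv_x(\Psi f)'=f$ on $\Sigma$ whenever $f$ has mean zero. Define functions $a(t)$ and $r(t)$ on $\Sigma$ by
\[
\int af=\int_\Omega v\cdot\Psi f,\qquad\int rf=\int_\Omega(\nabla v-v\otimes v):\nabla\Psi f .
\]
The first bound in \eqref{Sb} gives, by duality,
\[
|a|_{3/2}\le C\|v\|_0\le C,\qquad|a|_{5/2}\le C\|v\|_1 .
\]
The second, with $s=3/2$, gives $\|\nabla\Psi f\|_{L^2}+\|\nabla\Psi f\|_{L^3}\le C|f|_0$. Since $\|v\|_{L^3}^2\le C\|v\|_0\|v\|_1$, we get $|r|_0\le C\|v\|_1$.

Let $\Pi$ be the projection onto the modes $0<|k|\le n$. Taking $\varphi=\Psi\Pi f$ in \eqref{weakv}, we find $\partial_t\Pi a=\Pi\rho-\Pi r$. Together with \eqref{weakr}, this gives
\[
|\Pi\rho|_0^2=\frac d{dt}\int\rho\,\Pi a+\int\rho\,\big(\Pi r-u\cdot\nabla_x\Pi a-\ve\Delta_x\Pi a\big).
\]
Because $\dim\Sigma\le2$, we have
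\[
\|\Pi a\|_{L^\infty}+\|\nabla_x\Pi a\|_{L^4}\le C|a|_{3/2}\le C,\qquad\|u\|_{L^4}\le C\|v\|_1 .
\]
So $|\int\rho\,\Pi a|\le CM$, and the last integral above is at most $C|\rho|_0\|v\|_1$.

Integrate in time and let $n\to\infty$. The number $X=\|\rho\|_{L^2L^2}$, which is finite by definition, satisfies $X^2\le C+CX$. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take the solutions of Proposition \ref{propW} and let $\ve\to0$. By Proposition \ref{propK}, Lemma \ref{lemC} applies and gives a weak solution of \eqref{P}.

For $N=2$ we use instead the solutions $(v_n,\rho_n)$ of Proposition \ref{propL}, with $\ve_n\to0$ and with the data described after Lemma \ref{lemC}. They have a weak solution as a limit for the same reason. Fix $\tau>0$. By \eqref{energy} and Proposition \ref{propK}, there are times $t_n\in(0,\tau/2)$ at which $|\rho_n|_0+\|v_n\|_1$ is bounded. Lemma \ref{lem1}, started at $t_n$, gives times $t_n'\in(\tau/2,\tau)$ at which $|\rho_n|_{1/2}+\|v_n\|_1$ is bounded. Lemma \ref{lem2}, started at $t_n'$, bounds the norms in \eqref{strong} on $(\tau,T)$. These bounds pass to the limit.
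\end{proof}

\section{Appendix}\label{sec.app}

We list the standard estimates used above; see for instance \cite{BCD}, whose proofs carry over to the periodic setting.

\medskip
\noindent{\it Traces and embeddings.} For $s>1/2$,
\begin{equation}\label{trace}
\sup_z|f(\cdot,z)|_{s-1/2}\le C\|f\|_s,\qquad|f(\cdot,0)|_0^2\le C\|f\|_{L^2(\{0<z<1\})}\|f\|_1 .
\end{equation}
The space $H^{1/2}$ embeds in $L^4$ in dimension at most two, and in $L^3$ in dimension at most three. On $\T$ and on $\T\times(0,\infty)$, respectively,
\begin{gather}
\|f\|_{L^4}^2\le C|f|_{1/4}^2\le C|f|_0|f|_{1/2},\label{lady}\\
\|f\|_{L^\infty}\le C\big(\|f\|_{H^1}+\|\partial_xf\|_{H^1}\big).\label{agmon}
\end{gather}

\noindent{\it Products.} In dimension $d$, the space $H^s$ is an algebra contained in $L^\infty$ when $s>d/2$. On $\T$,
\begin{align}
|fg|_s&\le C|f|_\sigma|g|_s&&(\sigma>\tfrac12,\ |s|\le\sigma),\label{prod}\\
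|fg|_s&\le C\big(\|f\|_{L^\infty}|g|_s+\|g\|_{L^\infty}|f|_s\big)&&(s\ge0).\label{moser}
\end{align}

\noindent{\it The heat equation.} If $w(0)\in\cH^s$ and $F\in L^2\cH^{s-1}$, then the solution of $\partial_tw-\Delta w=F$ belongs to $C([0,T];\cH^s)\cap L^2\cH^{s+1}\cap H^1\cH^{s-1}$, and
\begin{equation}\label{heat}
\frac d{dt}\|w\|_s^2+\|w\|_{s+1}^2\le2\|w\|_s^2+\|F\|_{s-1}^2 .
\end{equation}
For $\sigma\ge0$ and $0<t\le T$,
\begin{equation}\label{semi}
\|e^{t\Delta}F\|_{s+\sigma}\le C_T\,t^{-\sigma/2}\|F\|_s .
\end{equation}
The same statements hold for scalar functions on $\T$.

\section*{Comments and open questions}

\noindent$\bullet$ The planar theory uses the linear equation of state in two places. It makes the time derivative of the surface tension an exact $x$-derivative in \eqref{eqw}, and it produces the cancellations of Lemma \ref{lemH}. Nonlinear laws, in particular Langmuir's law with its maximal packing, are not covered.

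\smallskip
\noindent$\bullet$ The surface is kept flat. We do not treat deformable surfaces.

\smallskip
\noindent$\bullet$ We do not know whether weak solutions are unique for $N=2$ when the data have only finite energy.

\smallskip
\noindent$\bullet$ For $N=3$ and $\rho=0$, the system reduces to the Navier--Stokes equations with a free-slip boundary. It would be interesting to know whether a positive surfactant can create singularities of its own, for instance when the term $v\cdot\nabla v$ is dropped.

\smallskip
\noindent$\bullet$ Our constants grow with $T$, so the behaviour for large times remains to be studied.

\noindent{\sc Keywords.} Navier--Stokes equations, insoluble surfactant, Marangoni stress, nonlocal pressure, global regularity.

\medskip
\noindent{\sc Mathematics Subject Classification.} 35Q35, 76D03, 76D45, 35R11.

\end{document}
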